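# The Exact Trade-off between Data Rate and Accuracy in Linear System Identification

Claude

*Autonomous unpublished manuscript*

**Abstract:** A sensor encodes the output of a linear system at rate $R$ for an estimator that knows the input. We determine the smallest asymptotic parameter error over all encoders and all estimators, at every $R>0$. The result covers multivariable stationary Gaussian models, including FIR, ARX, ARMAX and state space models. The optimal error is the value of a geodesically convex problem in the frequency domain. For single input single output systems the solution is a water-filling rule that treats gain and phase differently. The lower bound rests on an extremal inequality showing that no encoder retains more Fisher information than a Gaussian description of the same rate. In open loop, the same formula is the exact worst-case error over a class of non-Gaussian inputs with a given spectrum. Finally, we show that any fixed positive rate becomes efficient at high signal-to-noise ratio, and that a fixed number of bits is best spread over a long record.

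**Keywords:** system identification, quantization, data rate, Fisher information, ARX model, MIMO system, water-filling

## 1 Introduction

When a plant is identified over a digital link, the data rate limits the accuracy of the model. Tsumura [1] asked which quantization is optimal for identification, and how much information about the signals parameter estimation needs. He answered for memoryless quantizers followed by least squares in single input single output (SISO) FIR models. He listed ARX and multivariable (MIMO) models as open.

Thresholds of memoryless quantizers have also been designed through the Fisher information [2, 3]. For systems in which noise enters the dynamics, the recent method of Shi, Wang, Johansson and Rojas [4] does this by simulation. These works optimize within a fixed architecture, so they do not tell us what a given number of bits can achieve.

In information theory, the unrestricted question was posed for independent samples by Zhang and Berger [5], Ahlswede and Burnashev [6], and Han and Amari [7, 8]. They obtained achievable errors and multi-letter bounds. Hadar and Shayevitz [9] constructed schemes for Gaussian correlations. Hadar, Liu, Polyanskiy and Shayevitz [10] found the global minimax constant for one correlation with unlimited samples. Rahmani, Yassaee and Aref [11] gave order bounds for covariance matrices. For signals with memory, Weiss [12] showed that compression designed for reconstruction can be poor for estimation. We know of no earlier matching bounds for a dynamical system.

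In this paper we give the exact answer for stationary linear Gaussian systems. Section 3 contains the main result, Theorem 3.1, which holds for any finite number of inputs, outputs and parameters. The difficulty is the lower bound, because an encoder may be nonlinear and may mix all times and frequencies. We first prove that every encoder is dominated by a Gaussian description. We then prove that this description can be taken time invariant. The same section treats non-Gaussian inputs and removes the need to know the parameter when designing the encoder.

Section 4 solves the SISO case explicitly. Section 5 compares the effects of rate, noise and data length.

Several ingredients are borrowed. The scheme uses Wyner–Ziv coding [13], and its correction statistics are a Gaussian counterpart of the marginal types of Han and Amari [7]. Interpolation along the heat flow is a known method for entropy inequalities [14, 15], and geodesic convexity is a known tool in covariance estimation [16]. The main new steps are Lemmas 3.2 and 3.4.

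Our subject is the fundamental limit; the encoders use long blocks and are not claimed to be practical. All proofs are in the Appendix.

**Notation:**

- Logarithms are natural, and rates are in nats per sample.
- $\langle f\rangle=\frac1{2\pi}\int_{-\pi}^{\pi}f(\omega)\,d\omega$.
- $X\bullet Y=\operatorname{Re}\operatorname{tr}X^*Y$.
- $\|X\|$ and $\|X\|_F$ are the operator and Frobenius norms.
- $\preceq$ is the semidefinite order.
- $\partial_i=\partial/\partial\theta_i$, and $|x|_W^2=x^TWx$.

## 2 Problem Formulation

The plant is
$$y(t)=G_\theta(q)u(t)+v(t),\qquad y(t)\in\mathbb R^p,\quad u(t)\in\mathbb R^m,\tag{1}$$
where $q$ is the shift operator, $v$ is noise, and $\theta$ lies in an open set $\Theta\subset\mathbb R^n$. The noise model may depend on $\theta$. We fix $\theta_0\in\Theta$ and a weight $W\succ0$.

**Assumption 2.1**

1. The process $(y,u)$ is stationary and Gaussian, with mean zero and spectral density $\Phi_\theta(\omega)\succ0$.
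2. $\Phi_\theta$ and $\partial_i\Phi_\theta$ are jointly continuous in $\theta$ and $e^{i\omega}$.
3. At $\theta_0$, the Fisher information per sample of the uncompressed data is positive definite. This matrix is
$$(J_\infty)_{ij}=\tfrac12\big\langle\operatorname{tr}(\Phi^{-1}\partial_i\Phi\,\Phi^{-1}\partial_j\Phi)\big\rangle .$$

Only the joint spectrum is used. Thus the usual stable model structures are covered, in open loop or under linear feedback with external excitation. We write
$$P=\Phi^{-1}=\begin{bmatrix}\alpha&-\kappa\\-\kappa^*&\beta\end{bmatrix},\qquad A_i=\partial_i\kappa ,\tag{2}$$
evaluated at $\theta_0$ unless stated otherwise. In open loop, that is, when $u$ and $v$ are independent,
$$\alpha=\Phi_v^{-1},\qquad \kappa=\Phi_v^{-1}G,\qquad \beta=\Phi_u^{-1}+G^*\Phi_v^{-1}G .$$

A *scheme of rate $R$* consists of an encoder and an estimator. The encoder maps $y(1),\dots,y(N)$ to a message $M$ with at most $e^{NR}$ values. The estimator maps $M$ and $u(1),\dots,u(N)$ to $\hat\theta$. The two may share a random seed, or dither, that is independent of the data.

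**Note 2.1** The noise enters before the encoder, as in Note 2.1 of [1]. Our lower bound also allows both ends to receive the first $N_0=\lfloor\sqrt N\rfloor$ samples of both signals for free. It therefore covers any two-way pilot exchange based on those samples. ◇

**Problem 2.1** Let $\mathcal B_\delta=\{\theta:|\theta-\theta_0|_W\le\delta\}$. Find the limit, as $N\to\infty$ and then $\delta\to0$, of
$$V_N(R,\delta)=\inf_{\text{schemes of rate }R}\ \sup_{\theta\in\mathcal B_\delta}N\,\mathsf E_\theta|\hat\theta-\theta|_W^2 .$$

## 3 Optimal Encoding at Arbitrary Rate

### 3.1 Key lemmas

The following quantities will be used both at a single frequency and for the whole data vector.

**Definition 3.1** Let $P\succ0$ be a real or complex matrix partitioned as in (2), and let $A_1,\dots,A_n$ have the size of $\kappa$. For $Q\succeq0$ put $K=\alpha+Q$ and
$$\mathcal T_QD=KD\beta+\kappa D^*\kappa,\qquad D_i=\mathcal T_Q^{-1}A_i,$$
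$$L(Q)_{ij}=A_i\bullet D_j,\qquad \rho(Q)=\tfrac12\log\det(I+\alpha^{-1}Q).\tag{3}$$

Think of $Q$ as the inverse covariance of a Gaussian noise added to $y$. Then $\rho(Q)$ is the cost of describing the noisy output to an estimator that knows $u$. The matrix $L(Q)$ will be the Fisher information lost.

**Lemma 3.1** *Let $P$ have size $d$, with $c_1I\preceq P\preceq c_2I$ and $\|A_i\|\le c_2$. Below, $C$ depends only on $c_1$ and $c_2$.*

*(i) $\mathcal T_Q$ is self-adjoint and positive definite for $\bullet$, and $\|D_i\|+\|KD_i\|\le C$. The matrix $L(Q)$ is nonincreasing in $Q$.*

*(ii) Replace $(P,A_i)$ by $(P',A_i')$ satisfying the same bounds. For every $Q$, the number $\rho(Q)$ and the entries of $L(Q)$ change by at most*
$$C\sqrt d\,\big(\|P-P'\|_F+\max_i\|A_i-A_i'\|_F\big).$$

*(iii) For $Q_0,Q_1\succeq0$ and $t\in[0,1]$, define $Q_t=K_t-\alpha$ along the geodesic*
$$K_t=K_0^{1/2}\big(K_0^{-1/2}K_1K_0^{-1/2}\big)^tK_0^{1/2}.$$
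*Then $Q_t\succeq0$, $\rho(Q_t)$ is affine in $t$, and $L(Q_t)$ is convex in $t$ for the order $\preceq$.*

The score of a Gaussian vector $(y,u)$ equals $y^TA_iu$ plus a function of $y$ and a function of $u$. The next lemma bounds how well such a quantity can be recovered after encoding. It holds in every dimension and has no error term.

**Lemma 3.2** *Let $(y,u)$ be a real Gaussian vector with mean zero and covariance $P^{-1}$. Let $M$ be a finite-valued function of $y$. There is $Q\succeq0$ with $\rho(Q)\le I(y;M\mid u)$ such that*
$$\mathsf E\big(y^TAu-f(y)-g(u,M)\big)^2\ \ge\ A\bullet\mathcal T_Q^{-1}A\tag{4}$$
*for every matrix $A$ and all square integrable $f$ and $g$.*

One $Q$ serves all $A$, so (4) bounds the whole Fisher information matrix. The next lemma shows how to attain the bound.

**Lemma 3.3** *Let $(y,u)\sim\mathcal N(0,P_\theta^{-1})$, with $P_\theta$ continuously differentiable. At a given $\theta$, let $S$ be the score and $J$ the Fisher matrix, and put $A_i=\partial_i\kappa$. Let $Q\succ0$ and $c=y+\nu$, where $\nu\sim\mathcal N(0,Q^{-1})$ is independent of $(y,u)$. Define*
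$$T_i=S_i-(Ky-\kappa u-Qc)^TD_i(\beta u-\kappa^Ty)-D_i\bullet\kappa .\tag{5}$$
*Then $T=T'(y,c)+T''(u,c)$ for quadratic polynomials $T'$ and $T''$, and*
$$\operatorname{Cov}T=\mathsf E\,TS^T=J-L(Q).$$

The matrix $Q$ of Lemma 3.2 may couple different frequencies. The last lemma shows that this coupling gains nothing.

**Lemma 3.4** *Suppose that $\alpha,\beta,\kappa$ and all $A_i$ are real and block circulant with the same number of blocks. For every real $Q\succeq0$ there is a real block circulant $Q^\circ\succeq0$ with $\rho(Q^\circ)=\rho(Q)$ and $L(Q^\circ)\preceq L(Q)$.*

### 3.2 The optimal error

Let $Q(\omega)$ range over measurable $p\times p$ positive semidefinite functions with $Q(-\omega)=\overline{Q(\omega)}$. Apply (3) at each frequency and put
$$J[Q]=J_\infty-\langle L(Q)\rangle,$$
$$\mathcal E(R)=\inf\Big\{\operatorname{tr}\big(WJ[Q]^{-1}\big):\ \langle\rho(Q)\rangle\le R\Big\}.\tag{6}$$
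A singular $J[Q]$ is given the value $+\infty$.

**Theorem 3.1** *Under Assumption 2.1, for every $R>0$, the value $\mathcal E(R)$ is finite and*
$$\lim_{\delta\to0}\liminf_{N\to\infty}V_N(R,\delta)=\lim_{\delta\to0}\limsup_{N\to\infty}V_N(R,\delta)=\mathcal E(R).$$
*The lower bound allows the free pilot samples of Note 2.1. The upper bound does not use them.*

By Lemma 3.1(iii), the objective in (6) is convex along geodesics and the constraint is affine along them.

**Note 3.1** The optimal scheme has three parts.

1. The sensor conveys a Gaussian description $c$ of $y$, with noise spectrum $Q^{-1}$. The estimator decodes it with the help of $u$.
2. The sensor appends the $n$ numbers $T'(y,c)$, which costs $O(\log N)$ bits.
3. The estimator forms $T=T'+T''$ and solves $\mathsf E_\theta T=T$ for $\theta$. ◇

### 3.3 Non-Gaussian inputs and unknown parameters

The inputs in [1] need not be Gaussian. For such inputs, (6) is the exact guarantee that can be given from the spectrum alone.

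**Proposition 3.1** *Consider (1) in open loop, with Gaussian $v$ and $u=F(q)e$. Let the filter $F$ be independent of $\theta$. Let all entries of all $e(t)$ be independent, with mean $0$, variance $1$ and fourth moment at most $\mu_4$, where $3\le\mu_4<\infty$. Let the spectra satisfy Assumption 2.1. Then Theorem 3.1 remains true when the supremum in $V_N$ also runs over all such laws of $e$.*

The design above depends on $\theta_0$. A short pilot exchange removes this dependence. Write $\mathcal E_\theta(R)$ for (6) evaluated at $\theta$.

**Proposition 3.2** *Let Assumption 2.1 hold at every point of a compact set $\Theta_0\subset\Theta$ on which $\theta\mapsto\Phi_\theta$ is injective. For each $\varepsilon>0$ there is one sequence of schemes of rate $R$ with*
$$\limsup_{N\to\infty}\ \sup_{\theta\in\Theta_0}\Big(N\,\mathsf E_\theta|\hat\theta-\theta|_W^2-\mathcal E_\theta(R)\Big)\le\varepsilon .$$
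*The pilot samples are paid for within the rate $R$. The estimator returns a number of bits that is bounded in $N$ and depends only on the pilot samples.*

## 4 Single Input Single Output Systems

Let $p=m=1$. Define the coherence $\gamma\in[0,1)$ and the vectors $a,b\in\mathbb R^n$ by
$$\gamma^2=\frac{|\kappa|^2}{\alpha\beta},\qquad a+ib=\frac{e^{-i\arg\kappa}\,\nabla_\theta\kappa}{\sqrt{\alpha\beta}},$$
with $\arg0=0$. In open loop, put $\mathrm{SNR}(\omega)=|G|^2\Phi_u/\Phi_v$. Where $G\ne0$,
$$\gamma^2=\frac{\mathrm{SNR}}{1+\mathrm{SNR}},\qquad a=\gamma\,\nabla_\theta\log\frac{|G|}{\Phi_v},\qquad b=\gamma\,\nabla_\theta\arg G .$$
Thus $a$ is a gain sensitivity and $b$ is a phase sensitivity. For the ARX model $\mathsf A(q)y=\mathsf B(q)u+w$ with white noise of variance $\sigma^2$, one has $\kappa=\overline{\mathsf A}\mathsf B/\sigma^2$.

**Theorem 4.1** *For a SISO system, $\mathcal E(R)$ is the minimum of $\operatorname{tr}(WJ_r^{-1})$ over even functions $r(\omega)\ge0$ with $\langle r\rangle\le R$, where*
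$$J_r=J_\infty-\left\langle\frac{aa^T}{e^{2r}+\gamma^2}+\frac{bb^T}{e^{2r}-\gamma^2}\right\rangle .\tag{7}$$
*Suppose $\nabla_\theta\kappa\not\equiv0$. Then $r$ is optimal if and only if $\langle r\rangle=R$, $J_r\succ0$, and for some $\lambda>0$, almost everywhere,*
$$e^{2r}\left(\frac{a^T\Lambda a}{(e^{2r}+\gamma^2)^2}+\frac{b^T\Lambda b}{(e^{2r}-\gamma^2)^2}\right)\le\lambda,\quad\text{with equality where }r>0.\tag{8}$$
*Here $\Lambda=J_r^{-1}WJ_r^{-1}$.*

**Note 4.1** In open loop, let $\theta$ enter only through $G$. Then $J_\infty=\langle(aa^T+bb^T)/(1-\gamma^2)\rangle$. A frequency that receives no rate loses all of its phase information, but only the fraction $1/(1+2\,\mathrm{SNR})$ of its gain information. The gain can still be inferred by comparing the output energy with the input energy. ◇

**Note 4.2** Exchanging $y$ and $u$ leaves (7) unchanged. In a SISO system, encoding the input for an estimator that knows the output therefore gives exactly the same trade-off. ◇

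**Example 4.1** Take the all-pass plant $G_\theta=(q^{-1}-\theta)/(1-\theta q^{-1})$ at $\theta_0=0$, with $W=1$. Let the input and the noise be white, with variance ratio $s$. Then $a=0$, $b=-2\gamma\sin\omega$ and $J_\infty=2s$. Condition (8) gives
$$r(\omega)=\max\big\{0,\ \operatorname{arsinh}(\lambda^{-1/2}|\sin\omega|)+\log\gamma\big\}.$$
The output spectrum is flat, but at low rates all bits go to narrow bands around $\omega=\pm\pi/2$. As $R\to0$, we have $R\,\mathcal E(R)\to1/(8s(1+s))$. ◇

## 5 Data Rate, Noise and Data Length

Let $\mathcal E(\infty)=\operatorname{tr}(WJ_\infty^{-1})$ be the error without compression.

**Theorem 5.1** *Let Assumption 2.1 hold.*

*(i) For an open-loop SISO system in which $\theta$ enters only through $G$,*
$$1\le\frac{\mathcal E(R)}{\mathcal E(\infty)}\le1+\frac1{(e^{2R}-1)\big(1+\min_\omega\mathrm{SNR}(\omega)\big)} .$$

*(ii) For any SISO system, let $\Lambda_\infty=J_\infty^{-1}WJ_\infty^{-1}$ and $\psi=a^T\Lambda_\infty a+b^T\Lambda_\infty b$. Then*
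$$\lim_{R\to\infty}e^{2R}\big(\mathcal E(R)-\mathcal E(\infty)\big)=\exp\langle\log\psi\rangle .$$

*(iii) For any system, $R\,\mathcal E(R)$ is nondecreasing in $R$.*

In [1] the quantization term of the error does not decrease with the noise variance $\sigma^2$. By (i), if $G$ has no zero on the unit circle, the optimal excess error is $O(\sigma^4)$ at any fixed positive rate. The error without compression is of order $\sigma^2$.

With a total of $NR$ nats, the optimal error is asymptotically $R\,\mathcal E(R)/(NR)$. By (iii), a longer record at a lower rate is never worse. The trade-off between resolution and data length found in [1] thus disappears under optimal encoding.

**Example 5.1** Take the FIR plant $G=\frac{\sqrt3}{2}+\frac12q^{-1}$ of [1], with white input and noise of variance ratio $100$. Then $\min\mathrm{SNR}=100(1-\sqrt3/2)>13.3$. At one bit per sample, $e^{2R}=4$, and the optimal error is within $2.4\%$ of the error without compression. ◇

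## 6 Conclusion

The results are as follows.

1. The smallest identification error at rate $R$, over all encoders and estimators, is given by (6) for MIMO Gaussian systems (Section 3).
2. In open loop, this is also the exact worst case over the inputs of Proposition 3.1. In the Gaussian case it is attained without prior knowledge of the parameter (Section 3).
3. For SISO systems, the optimal rate allocation is the water-filling rule (8) (Section 4).
4. The relative cost of compression vanishes at high signal-to-noise ratio, and bits are best spread over long records (Section 5).

We have not treated simultaneous encoding of input and output, feedback at positive rate, or the exact optimum for a specified non-Gaussian input.

## A Appendix

### Results used

**I–MMSE formula** [17]. Let $x$ have finite second moment, and let $x_\tau=\sqrt\tau\,x+z$ with $z$ an independent standard Gaussian vector. Then
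$$\frac d{d\tau}I(x;x_\tau)=\tfrac12\mathsf E\,|x-\mathsf E[x\mid x_\tau]|^2 .$$

**Van Trees inequality** [18]. Consider a regular family with Fisher matrix $J(\theta)$, and a smooth compactly supported prior density $\pi$ with finite Fisher matrix $J_\pi$. The Bayes error matrix of every estimator is at least $(\int J\pi\,d\theta+J_\pi)^{-1}$.

**Poisson matching** [19, Lemma 2 and the proof of the Wyner–Ziv theorem]. Fix conditional densities $f(c\mid y)$ and $f_0(c\mid u)$, and an integer $\ell$. Using a shared seed, an encoder can draw $c$ from $f(\cdot\mid y)$, conditionally independently of $u$, and send one of $\ell$ indices. From the index and $u$, a decoder can form $\hat c$ so that, for any law of $(y,u)$,
$$\mathsf P(\hat c\ne c)\le\mathsf E\min\Big\{1,\frac{f(c\mid y)}{\ell f_0(c\mid u)}\Big\}.$$

**Geometric means** [20]. The matrix $K_t$ of Lemma 3.1(iii) is monotone in $K_0$ and $K_1$. Also $K_{1/2}\preceq(K_0+K_1)/2$, with equality only if $K_0=K_1$.

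### Proof of Lemma 3.1

(i) The operators $\mathcal KD=KD\beta$ and $D\mapsto\kappa D^*\kappa$ are self-adjoint. Put
$$\tilde D=K^{1/2}D\beta^{1/2},\qquad \tilde A=K^{-1/2}A\beta^{-1/2},\qquad \tilde\kappa=K^{-1/2}\kappa\beta^{-1/2}.$$
The equation $\mathcal T_QD=A$ becomes $\tilde D+\tilde\kappa\tilde D^*\tilde\kappa=\tilde A$. Since $P\succeq(c_1/c_2)\operatorname{diag}(\alpha,\beta)$ and $K\succeq\alpha$, we have $\|\tilde\kappa\|\le1-c_1/c_2$. Hence
$$0\prec\mathcal T_Q\prec2\mathcal K,\tag{A.1}$$
and $\|\tilde D_i\|\le C$. This bounds $D_i$, and then also $KD_i=(A_i-\kappa D_i^*\kappa)\beta^{-1}$.

Increasing $Q$ increases $\mathcal K$ and so decreases $\mathcal T_Q^{-1}$. The decrease is strict if the increment of $Q$ is positive definite.

(ii) Self-adjointness gives
$$L_{ij}-L'_{ij}=(A_i-A_i')\bullet D_j+D_i'\bullet(A_j-A_j')+D_i'\bullet(\mathcal T_Q'-\mathcal T_Q)D_j ,$$
where
$$(\mathcal T_Q'-\mathcal T_Q)D=(\alpha'-\alpha)D\beta'+KD(\beta'-\beta)+\kappa'D^*\kappa'-\kappa D^*\kappa .$$
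Apply (i), the Cauchy–Schwarz inequality and $\|D\|_F\le\sqrt d\,\|D\|$. The gradient of $\rho$ in $\alpha$ is $\frac12(K^{-1}-\alpha^{-1})$, whose Frobenius norm is at most $\sqrt d/c_1$.

(iii) Monotonicity of the mean gives $K_t\succeq\alpha$, and $\log\det K_t$ is affine in $t$. Direct differentiation gives $\ddot K=\dot KK^{-1}\dot K$, so $\ddot{\mathcal K}=\dot{\mathcal K}\mathcal K^{-1}\dot{\mathcal K}$. With $\mathcal T=\mathcal T_{Q_t}$, it follows from (A.1) that
$$\frac{d^2}{dt^2}\mathcal T^{-1}=\mathcal T^{-1}\dot{\mathcal K}\,(2\mathcal T^{-1}-\mathcal K^{-1})\,\dot{\mathcal K}\mathcal T^{-1}\succeq0 .\qquad\square$$

### Proof of Lemma 3.2

Replace $u,\kappa,A$ by $\beta^{1/2}u,\ \kappa\beta^{-1/2},\ A\beta^{-1/2}$. This changes neither side of (4), so we may assume $\beta=I$. Then $\operatorname{Cov}y=(\alpha-\kappa\kappa^T)^{-1}$ and $u=u_1$, where
$$u_s=\kappa^Ty+B_s,\qquad 0<s\le1,$$
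and $B$ is a standard Brownian motion independent of $y$. Let $d_1$ and $d_2$ be the dimensions of $y$ and $u$.

*Step 1: construction of $Q$.* Put
$$\tilde y_s=y-\mathsf E[y\mid u_s,M],\qquad C_s=\mathsf E\,\tilde y_s\tilde y_s^T,\qquad \zeta_s=C_s^{-1}\tilde y_s+\kappa B_s/s .$$
Here $C_s\succ0$, because the conditional law of $y$ has a density. The error $\tilde y_s$ is orthogonal to all functions of $(u_s,M)$, so $\mathsf E\,\tilde y_sB_s^T=-C_s\kappa$. Consequently
$$\mathsf E\,\zeta_sB_s^T=0,\qquad \mathsf E\,\zeta_sy^T=I,\qquad \mathsf E\,\zeta_s\zeta_s^T=C_s^{-1}-\kappa\kappa^T/s .$$
The second identity shows that the last matrix is invertible. Denote its inverse by $\Sigma_s$.

Let $k$ be a square integrable vector function of $(u_s,M)$, and put $\Gamma=\mathsf E[kB_s^T]/s$. For any matrix $A$ of compatible size, the vector $x=A^Ty-k$ satisfies
$$\mathsf E\,x\zeta_s^T=A^T-\Gamma\kappa^T,\qquad \mathsf E\,xB_s^T=-s\Gamma .$$
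Projecting $x$ on the uncorrelated vectors $\zeta_s$ and $B_s$ gives
$$\mathsf E\,xx^T\succeq(A-\kappa\Gamma^T)^T\Sigma_s(A-\kappa\Gamma^T)+s\,\Gamma\Gamma^T .\tag{A.2}$$

We claim that
$$\Sigma_s\preceq\Sigma_t\preceq\operatorname{Cov}y\qquad(s<t).\tag{A.3}$$
The second inequality is (A.2) with $A=I$ and $k=0$.

For the first, let $k_t=y-\Sigma_t\zeta_t$. Substituting $B_t=u_t-\kappa^Ty$ shows that $k_t$ is a function of $(u_t,M)$. It satisfies $\mathsf E\,k_tB_t^T=0$, and $y-k_t$ has second moment $\Sigma_t$. The vector $k=\mathsf E[k_t\mid y,B_s]$ is a Gaussian smoothing of this function, and hence a function of $(u_s,M)$. Moreover,
$$\mathsf E\,kB_s^T=\mathsf E\,k_tB_s^T=(s/t)\,\mathsf E\,k_tB_t^T=0 .$$
By (A.2) with $A=I$ and Jensen's inequality, $\Sigma_s\preceq\mathsf E(y-k)(y-k)^T\preceq\Sigma_t$. This proves (A.3).

Now define
$$\bar\Sigma=\int_0^1\Sigma_s\,ds,\qquad K=\bar\Sigma^{-1}+\kappa\kappa^T,\qquad Q=K-\alpha .$$
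By (A.3), $Q\succeq0$.

*Step 2: the inequality (4).* By density in $L^2$, we may assume that $g(\cdot,M)$ is smooth with compact support for each value of $M$. Let $g_s$ be its convolution with $\mathcal N(0,(1-s)I)$, and put $k_s=\nabla g_s(u_s,M)$. Conditioning on $y$ and using Itô's formula and isometry, the left side of (4) is at least
$$\mathsf E\operatorname{Var}\big(y^TAu-g(u,M)\mid y\big)=\int_0^1\mathsf E\,|A^Ty-k_s|^2\,ds .$$
Gaussian integration by parts gives
$$\mathsf E[k_sB_s^T]/s=\mathsf E\,\nabla^2g_s(u_s,M)=\mathsf E\,\nabla^2g(u,M)=:\Gamma .$$
The point is that $\Gamma$ is symmetric and does not depend on $s$. Integrating the trace of (A.2) therefore gives the lower bound
$$\operatorname{tr}\big[(A-\kappa\Gamma)^T\bar\Sigma(A-\kappa\Gamma)\big]+\tfrac12\operatorname{tr}\Gamma^2 .$$
For any matrix $D$, the first term is at least $2D\bullet(A-\kappa\Gamma)-D\bullet\bar\Sigma^{-1}D$. Since $\Gamma$ is symmetric,
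$$\tfrac12\operatorname{tr}\Gamma^2-2D\bullet\kappa\Gamma\ \ge\ -\tfrac12\operatorname{tr}\big[(\kappa^TD+D^T\kappa)^2\big]=-D\bullet(\kappa\kappa^TD+\kappa D^T\kappa).$$
The lower bound is thus at least $2A\bullet D-D\bullet\mathcal T_QD$. Taking $D=\mathcal T_Q^{-1}A$ gives (4).

*Step 3: the rate.* Let $H(s)=2h(y\mid u_s,M)-d_1\log(2\pi e)$, where $h$ is differential entropy. Let $\Psi_s=\kappa^T\Sigma_s\kappa$. Apply the I–MMSE formula conditionally on $M$, with $\tau=1/s$. By the matrix inversion lemma,
$$H'(s)=s^{-2}\operatorname{tr}(\kappa^TC_s\kappa)=d_2/s-\operatorname{tr}(sI+\Psi_s)^{-1}.\tag{A.4}$$

Fix $\varepsilon\in(0,1)$. Let $\Sigma$ be the mean of $\Sigma_s$ over $[\varepsilon,1]$, and put $\Psi=\kappa^T\Sigma\kappa$. By (A.3), $\Sigma_\varepsilon\preceq\Sigma$. The Gaussian maximum entropy bound then gives
$$H(\varepsilon)\le\log\det C_\varepsilon\le\log\det\Sigma-\log\det(\varepsilon I+\Psi)+d_2\log\varepsilon .\tag{A.5}$$

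Convexity of $X\mapsto\operatorname{tr}X^{-1}$ gives
$$\operatorname{tr}(sI+\Psi_s)^{-1}\ge\operatorname{tr}(sI+\Psi)^{-1}-\operatorname{tr}\big[(sI+\Psi)^{-2}(\Psi_s-\Psi)\big].$$
In an eigenbasis of $\Psi$, the last trace is a sum of products. Each has one factor decreasing in $s$, and one factor nondecreasing in $s$ with mean zero on $[\varepsilon,1]$. Its integral is therefore nonpositive, and
$$\int_\varepsilon^1\operatorname{tr}(sI+\Psi_s)^{-1}ds\ge\log\det(I+\Psi)-\log\det(\varepsilon I+\Psi).\tag{A.6}$$

Combining (A.4)–(A.6),
$$H(1)\le\log\det\Sigma-\log\det(I+\Psi)=-\log\det(\Sigma^{-1}+\kappa\kappa^T).$$
Letting $\varepsilon\to0$ gives $H(1)\le-\log\det K$. Since $2h(y\mid u)=d_1\log(2\pi e)-\log\det\alpha$, we obtain $I(y;M\mid u)\ge\rho(Q)$. $\square$

### Proof of Lemma 3.3

Put $Z=S-T$. The terms bilinear in $y$ and $u$ are $y^TA_iu$ in $S_i$ and $y^T(\mathcal T_QD_i)u$ in $Z_i$. They cancel, which gives the decomposition of $T$.

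Let $f$ be the joint density of $(y,u,c)$. Then
$$-\nabla_y\log f=Ky-\kappa u-Qc,\qquad -\nabla_u\log f=\beta u-\kappa^Ty .$$
Hence
$$Z_i=\frac1f\sum_{j,k}(D_i)_{jk}\frac{\partial^2f}{\partial y_j\,\partial u_k}.$$
Let $X$ be a polynomial of degree at most two whose bilinear term in $y$ and $u$ is $y^TBu$. Integrating by parts twice gives $\mathsf E\,Z_iX=D_i\bullet B$. In particular,
$$\mathsf EZ=0,\qquad \mathsf E\,ZT^T=0,\qquad \mathsf E\,ZS^T=L(Q).$$
The claim follows. $\square$

### Proof of Lemma 3.4

Consider the set of real $Q'\succeq0$ with $\rho(Q')=\rho(Q)$ and $L(Q')\preceq L(Q)$. It is nonempty. It is compact, because $\alpha+Q'\succeq\alpha$ has a fixed determinant. By Lemma 3.1(iii), it contains the geodesic midpoint of any two of its points.

The midpoint of two distinct points has trace strictly below their average trace. Hence the set has a unique element $Q^\circ$ of least trace.

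Conjugation by the cyclic block shift preserves $\rho$, $L$ and the trace. It therefore fixes $Q^\circ$, which means that $Q^\circ$ is block circulant. $\square$

### Proof of Theorem 3.1

*Step 1: passage to the frequency domain.* Here $o(1)$ denotes a quantity that tends to zero as $N\to\infty$ and then $\delta\to0$, uniformly in $\theta\in\mathcal B_\delta$. Write $X\approx Y$ if the operator norms stay bounded and $\|X-Y\|_F^2=o(1)N$. This relation is preserved by products, by taking submatrices, and by inverting uniformly positive definite matrices.

For a continuous symbol $F$, let $\mathrm{Toe}_N(F)$ be its block Toeplitz matrix. Let $\mathrm{Cir}_N(F)$ be the block circulant matrix with Fourier blocks $F(2\pi k/N)$. Both have norm at most $\sup\|F\|$. Their difference has bounded rank when $F$ is a trigonometric polynomial. Uniform approximation therefore gives $\mathrm{Toe}_N(F)\approx\mathrm{Cir}_N(F)$.

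Let $P_N(\theta)=\mathrm{Toe}_N(\Phi_\theta)^{-1}$, and let $J_N(\theta)$ be the Fisher matrix of $N$ uncompressed samples. With symbols evaluated at $\theta_0$, it follows that
$$P_N(\theta)\approx\mathrm{Cir}_N(\Phi^{-1}),\qquad \partial_iP_N(\theta)\approx\mathrm{Cir}_N(\partial_i\Phi^{-1}),\qquad J_N(\theta)/N=J_\infty+o(1).\tag{A.7}$$
For circulant data and circulant $Q$, the equation $\mathcal T_QD=A$ splits over the frequencies $2\pi k/N$. Both $L$ and $\rho$ are then sums over these frequencies.

*Step 2: properties of (6).* Apply Lemma 3.3 to $N$ samples with $Q=\varepsilon I$. By (A.7) and Lemma 3.1(ii), $J[\varepsilon I]\succeq0$. Letting $\varepsilon\to0$ and using monotonicity gives $J[Q]\succeq J[0]\succeq0$ for all $Q$.

Take $Q=(e^{2R/p}-1)\alpha$, which has rate $R$, and let $x\ne0$. If $\sum_i x_iA_i\equiv0$, then $x^TJ[Q]x=x^TJ_\infty x>0$. Otherwise strict monotonicity gives $x^TJ[Q]x>x^TJ[0]x\ge0$. Hence $\mathcal E(R)<\infty$.

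Next join $0$ to any $Q$ of finite rate by the geodesic $Q_t$ at each frequency. Lemma 3.1(iii) gives
$$\langle\rho(Q_t)\rangle=t\langle\rho(Q)\rangle,\qquad J[Q_t]\succeq tJ[Q].\tag{A.8}$$
We deduce that
$$\lim_{\varepsilon\to0}\ \inf_{\langle\rho(Q)\rangle\le R+\varepsilon}\operatorname{tr}\big(W(J[Q]+\varepsilon I)^{-1}\big)=\mathcal E(R).\tag{A.9}$$
The inequality $\le$ is clear. Conversely, suppose that $Q$ is feasible and $X=J[Q]+\varepsilon I$ has $\operatorname{tr}(WX^{-1})\le\mathcal E(R)$. Then $X\succeq c_0I$ with $c_0=\lambda_{\min}(W)/\mathcal E(R)$, so $J[Q]\succeq(1-\varepsilon/c_0)X$. Using (A.8) with $t=R/(R+\varepsilon)$ gives
$$\operatorname{tr}(WX^{-1})\ge t(1-\varepsilon/c_0)\,\mathcal E(R),$$
which proves (A.9).

Finally, let $\mathcal J(R)$ be the closure of the set of symmetric matrices lying below some $J[Q]$ with $\langle\rho(Q)\rangle\le R$. By Lemma 3.1(iii), this set is convex.

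*Step 3: the lower bound.* Fix a scheme and $\theta\in\mathcal B_\delta$. Let $\mathcal O$ consist of $M$, all inputs, the seed and the pilot samples. Let $S$ be the score of the uncompressed data. The Fisher matrix of $\mathcal O$ is
$$J^{\mathcal O}(\theta)=J_N(\theta)-\mathsf E\operatorname{Cov}(S\mid\mathcal O).$$

Condition on the seed and the pilot samples. The remaining $N'=N-N_0$ samples are Gaussian, and their inverse covariance is a principal submatrix of $P_N(\theta)$. Call them $(y,u)$ after centering. Then $M$ is a function of $y$, and $S_i$ equals $y^TA_iu$ plus a function of $y$ and a function of $u$. Here $-A_i$ is the corresponding block of $\partial_iP_N(\theta)$.

Apply Lemma 3.2 to all linear combinations of the $A_i$. It gives one $Q\succeq0$, with $\rho(Q)\le NR$, such that the conditional mean of $\operatorname{Cov}(S\mid\mathcal O)$ is at least $L(Q)$.

We now make three replacements.

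1. Replace the submatrices of $P_N(\theta)$ and $\partial_iP_N(\theta)$ by $\mathrm{Cir}_{N'}(\Phi^{-1})$ and $\mathrm{Cir}_{N'}(\partial_i\Phi^{-1})$. This is allowed by (A.7), because the corresponding submatrix of $\mathrm{Toe}_N(F)$ is $\mathrm{Toe}_{N'}(F)$. By Lemma 3.1(ii), $L(Q)$ and $\rho(Q)$ change by $o(1)N$, uniformly in $Q$.
2. Replace $Q$ by the block circulant matrix of Lemma 3.4.
3. Extend the Fourier blocks of this matrix to a step function $Q(\omega)$, constant on cells centered at $2\pi k/N'$. By Lemma 3.1(ii) at each frequency, the sums differ from $N\langle L(Q)\rangle$ and $N\langle\rho(Q)\rangle$ by $o(1)N$, again uniformly in $Q$.

Fix $\varepsilon>0$. Average over the seed and the pilot samples, using the convexity of $\mathcal J$. For small $\delta$ and large $N$, every scheme then satisfies
$$J^{\mathcal O}(\theta)/N-\varepsilon I\in\mathcal J(R+\varepsilon)\qquad\text{for all }\theta\in\mathcal B_\delta .$$
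The same holds for the average over a fixed smooth prior on $\mathcal B_\delta$ with finite Fisher matrix. The van Trees inequality now gives
$$\liminf_{N\to\infty}V_N(R,\delta)\ge\inf_{\langle\rho(Q)\rangle\le R+\varepsilon}\operatorname{tr}\big(W(J[Q]+3\varepsilon I)^{-1}\big).$$
By (A.9), the lower bound follows.

*Step 4: the upper bound.* Start from a nearly optimal $Q$ in (6). Multiply it by a constant slightly below $1$, truncate its large eigenvalues, add a small multiple of $I$, and take a Fejér mean. By dominated convergence, we obtain a continuous $Q\succ0$ with
$$\langle\rho(Q)\rangle<R,\qquad J:=J[Q]\succ0,\qquad \operatorname{tr}(WJ^{-1})\le\mathcal E(R)+\varepsilon .$$

Let $y$ and $u$ denote the stacked data. Define $c=y+\nu$ and $T$ by Lemma 3.3, with $P_N(\theta_0)$ and $Q_N=\mathrm{Cir}_N(Q)$. Put $w=(y,u,\nu)$, with covariance $\Xi_\theta$. By Lemma 3.1(i), $T_i=w^TB_iw+O(N)$, where the last term is a constant and the symmetric matrices $B_i$ have bounded norm. Thus
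$$\partial_j\mathsf E_\theta T_i=\operatorname{tr}(B_i\,\partial_j\Xi_\theta),\qquad \operatorname{Cov}_\theta(T_i,T_j)=2\operatorname{tr}(B_i\Xi_\theta B_j\Xi_\theta).$$
At $\theta_0$, both equal the $(i,j)$ entry of $J_N-L(Q_N)$ by Lemma 3.3. The matrices $\Xi_\theta$ and $\partial_j\Xi_\theta$ are continuous in $\theta$ in operator norm, uniformly in $N$. With Step 1 this gives
$$N^{-1}\nabla_\theta\mathsf E_\theta T=J+o(1),\qquad N^{-1}\operatorname{Cov}_\theta T=J+o(1).\tag{A.10}$$

Choose $R'$ with $\langle\rho(Q)\rangle<R'<R$. Convey $c$ by Poisson matching, with $\ell=\lfloor e^{NR'}\rfloor$ and with $f_0$ the conditional density of $c$ given $u$ at $\theta_0$. The variable $\log\big(f(c\mid y)/f_0(c\mid u)\big)$ is a constant plus a quadratic form in $w$ with bounded matrix. Its mean at $\theta_0$ is $\rho(Q_N)$, so its mean on $\mathcal B_\delta$ is $N(\langle\rho(Q)\rangle+o(1))$. Its fourth central moment is $O(N^2)$. For small $\delta$, therefore, $\mathsf P_\theta(\hat c\ne c)=O(N^{-2})$.

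The sensor also sends the entries of $T'(y,c)$, rounded to integers in $[-N^2,N^2]$. This costs $O(\log N)$ nats, so the total rate is below $R$ for large $N$. Overflow has probability $O(N^{-2})$, since $\mathsf E|T'|^2=O(N^2)$. The estimator adds $T''(u,\hat c)$ and obtains $\hat T$. Outside an event of probability $O(N^{-2})$, we have $|\hat T-T|\le\sqrt n$.

Let $\chi(\vartheta)=J^{-1}\mathsf E_\vartheta T/N$, and let $\Pi$ be the projection onto $\mathcal B_\delta$ in the norm $|\cdot|_W$. By (A.10), for small $\delta$ and large $N$, the map
$$\vartheta\mapsto\Pi\big(\vartheta-\chi(\vartheta)+J^{-1}\hat T/N\big)$$
is a contraction of $\mathcal B_\delta$ with constant $\varepsilon$. Let $\hat\theta$ be its fixed point. Since $\Pi\theta=\theta$,
$$(1-\varepsilon)\,|\hat\theta-\theta|_W\le N^{-1}\big|J^{-1}(\hat T-\mathsf E_\theta T)\big|_W .\tag{A.11}$$
On the exceptional event we use $|\hat\theta-\theta|_W\le2\delta$ instead. By (A.10),
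$$N\,\mathsf E_\theta|\hat\theta-\theta|_W^2\le(1-\varepsilon)^{-2}\operatorname{tr}(WJ^{-1})+o(1).$$
Letting $\varepsilon\to0$ completes the proof. $\square$

### Proof of Proposition 3.1

The Gaussian input belongs to the class, which gives the lower bound. For the upper bound, use the scheme just constructed.

The vector $w$ is a bounded linear image of a sequence $x$ of independent standardized variables. These are the entries of $e$, together with Gaussian variables generating $v$ and $\nu$. Means of quadratic forms are the same as in the Gaussian case. For symmetric $B$ and $B'$,
$$\operatorname{Cov}(x^TBx,\,x^TB'x)=2\operatorname{tr}(BB')+\sum_k(\mathsf Ex_k^4-3)B_{kk}B'_{kk}.$$
All forms in the scheme have bounded norm and rank $O(N)$, so their variances are $O(N)$. By Chebyshev's inequality, the exceptional event has probability $O(1/N)$, with a constant independent of small $\delta$. It contributes $O(\delta^2)$ to the normalized error.

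It remains to verify the covariance in (A.10). For this it suffices to show that the block of $T_i$ that is quadratic in $e$ has squared Frobenius norm $o(1)N$.

Let $\alpha_N,\kappa_N$ be the blocks of $P_N(\theta_0)$, and put $y^\circ=y-\alpha_N^{-1}\kappa_Nu$. In the Gaussian model, the law of $u$ does not depend on $\theta$. Hence $S$ is the score of $\mathcal N(\alpha_N^{-1}\kappa_Nu,\alpha_N^{-1})$, and each of its nonconstant terms has a factor $y^\circ$. Also
$$Ky-\kappa_Nu-Q_Nc=\alpha_Ny^\circ-Q_N\nu .$$
By (5), every nonconstant term of $T_i$ is therefore a bounded bilinear form with a factor $y^\circ$ or $\nu$.

The vector $\nu$ does not involve $e$. The part of $y^\circ$ that is linear in $e$ is $y^\circ-v$. Since $\alpha^{-1}=\Phi_v$, (A.7) gives
$$\mathsf E_\theta|y^\circ-v|^2=\mathsf E_\theta|y^\circ|^2-\mathsf E_\theta|v|^2=\operatorname{tr}\alpha_N^{-1}-N\langle\operatorname{tr}\Phi_v\rangle+o(1)N=o(1)N .$$
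This is the squared Frobenius norm of the map from $e$ to $y^\circ$, and the required bound follows. All estimates are uniform over the class. $\square$

### Proof of Proposition 3.2

By Lemma 3.1(ii), $J[Q]$ and $\langle\rho(Q)\rangle$ are continuous in $\theta$, uniformly in $Q$. By (A.9), each $\theta_0\in\Theta_0$ has a neighborhood on which $\mathcal E_{\theta_0}(R)\le\mathcal E_\theta(R)+\varepsilon/2$.

Cover $\Theta_0$ by the interiors of finitely many balls $\mathcal B^j$ with this property, centered at points $\theta^j$. Choose each small enough to carry a scheme from Step 4, with statistic $T^j$, rate below $R$, and error bound $\mathcal E_{\theta^j}(R)+\varepsilon/2$.

By compactness and injectivity, there are finitely many lags and a number $\eta>0$ with the following property. Any subset of $\Theta_0$ on which the covariances of $(y,u)$ at these lags vary by at most $\eta$ lies in one ball.

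The sensor sends its first $N_0$ outputs, rounded to multiples of $1/N$ in $[-N,N]$. This costs $o(N)$ nats. The estimator computes the sample covariances at the chosen lags. It returns the index $\hat\jmath$ of a ball containing every parameter of $\Theta_0$ whose covariances are within $\eta/2$ of them. The eighth-moment bound for Gaussian quadratic forms gives $\theta\in\mathcal B^{\hat\jmath}$ except with probability $O(N_0^{-4})=O(N^{-2})$. Both ends then run scheme $\hat\jmath$.

For each $j$, split the vector $w$ of that scheme into its conditional mean given the pilot samples and an independent remainder. The covariance of the first part has rank $O(N_0)$ and bounded norm. Hence $T^j-\mathsf E_\theta T^j$ differs, by a variable with second moment $O(N_0)=o(N)$, from a variable independent of $\hat\jmath$.

By (A.11), the normalized error is thus at most
$$\sum_{j:\,\theta\in\mathcal B^j}\mathsf P(\hat\jmath=j)\,\big(\mathcal E_{\theta^j}(R)+\varepsilon/2\big)\le\mathcal E_\theta(R)+\varepsilon,$$
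up to a term that vanishes uniformly as $N\to\infty$. $\square$

### Proof of Theorem 4.1

Put $K=\alpha e^{2r}$, so that $\rho=r$, and write $D_j=e^{i\arg\kappa}z/\sqrt{\alpha\beta}$. The equation for $D_j$ becomes
$$e^{2r}z+\gamma^2\bar z=a_j+ib_j .$$
Its real and imaginary parts give (7).

The integrand $L(r)$ of (7) is bounded and convex in $r\ge0$. By Komlós' theorem, averages of a subsequence of a minimizing sequence converge almost everywhere. Fatou's lemma and dominated convergence show that the limit is feasible and optimal.

The function $J\mapsto\operatorname{tr}(WJ^{-1})$ is convex and decreasing, with gradient $-\Lambda$, and $J_r$ is concave in $r$. Hence $r$ is optimal if and only if it minimizes $\langle\operatorname{tr}\Lambda L(\cdot)\rangle$ under the rate constraint, with $\Lambda$ held at its value for $r$.

The left side of (8) is $-\frac12\partial_r\operatorname{tr}\Lambda L$. It is strictly decreasing in $r$ wherever $(a,b)\ne0$. So (8) defines the unique pointwise minimizer $r_\lambda$ of $\operatorname{tr}\Lambda L+2\lambda r$. The mean $\langle r_\lambda\rangle$ is continuous in $\lambda$, tends to infinity as $\lambda\to0$, and vanishes for large $\lambda$. For $\lambda$ with $\langle r_\lambda\rangle=R$, the function $r_\lambda$ is therefore the unique constrained minimizer. $\square$

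### Proof of Theorem 5.1

(i) The lower bound follows from $L\succeq0$. Here
$$J_\infty=\big\langle(\Phi_u/\Phi_v)\operatorname{Re}\nabla G\,\nabla G^*\big\rangle=\big\langle(1+\mathrm{SNR})(aa^T+bb^T)\big\rangle .$$
Take $r\equiv R$ in (7), and use
$$(1+\mathrm{SNR})(e^{2R}-\gamma^2)=1+(e^{2R}-1)(1+\mathrm{SNR}).$$
With $x=(e^{2R}-1)(1+\min\mathrm{SNR})$, we obtain $J_r\succeq\frac{x}{1+x}J_\infty$.

(ii) For $\varepsilon>0$ take
$$r=R+\tfrac12\log(\psi+\varepsilon)-\tfrac12\langle\log(\psi+\varepsilon)\rangle,$$
which is nonnegative for large $R$. Expanding (7) shows that the upper limit is at most $\exp\langle\log(\psi+\varepsilon)\rangle$. Let $\varepsilon\to0$. This settles the case $\langle\log\psi\rangle=-\infty$.

Otherwise $\psi>0$ almost everywhere. For the optimal $r$, convexity and Jensen's inequality give
$$\mathcal E(R)-\mathcal E(\infty)\ge\Big\langle\frac{\psi}{e^{2r}+1}\Big\rangle\ge\exp\Big(\langle\log\psi\rangle-2R-\langle\log(1+e^{-2r})\rangle\Big).$$
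The left side tends to zero, so $r\to\infty$ in measure. The last average therefore tends to zero.

(iii) By (A.8), $\mathcal E(tR)\le\mathcal E(R)/t$ for $0<t\le1$. $\square$
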